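\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\labelenumi}{\rm(\roman{enumi})}
\newcommand{\HH}{\mathcal H}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ii}{\mathrm i}
\newcommand{\pinf}{{+\infty}}
\newcommand{\weakly}{\rightharpoonup}
\newcommand{\scal}[2]{\langle{#1}\mid{#2}\rangle}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\zer}{zer}
\DeclareMathOperator{\gra}{gra}
\DeclareMathOperator{\inte}{int}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

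\begin{document}

\title{\sffamily Exact Parameter Conditions for Compositions of\\
Averaged Operators and Forward-Backward Splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
The theorem of Combettes and Yamada on nonstationary compositions of
averaged operators is extended to the whole closed relaxation range, and
the parameter sequences which force the residual to vanish are
characterized. For the forward-backward algorithm with a
$\beta$-cocoercive operator, step sizes $\gamma_n\in\left]0,4\beta\right[$,
and relaxations $\lambda_n\in\left]0,2-\gamma_n/(2\beta)\right]$, weak
convergence on all problems is shown to be equivalent to the divergence of
two explicit series. No lower bound, safety margin, or regularity is
imposed on the parameters.
\end{abstract}

\section{Introduction}

Averaged operators \cite{BBR} provide a common language for many
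projection and splitting methods; see \cite{BC,Ceg}.

\begin{definition}
Let $\HH$ be a real Hilbert space and let $\alpha\in\left]0,1\right[$. An
operator $T\colon\HH\to\HH$ is $\alpha$-averaged if $\Id+(T-\Id)/\alpha$
is nonexpansive or, equivalently, if for all $x$ and $y$ in $\HH$
\begin{equation}\label{e:av}
\|Tx-Ty\|^2\leq\|x-y\|^2-\frac{1-\alpha}{\alpha}\|(\Id-T)x-(\Id-T)y\|^2.
\end{equation}
\end{definition}

Combettes and Yamada \cite[Theorem~3.5]{CY} analyzed inexact relaxed
iterations of compositions $T_{1,n}\cdots T_{m,n}$ with averagedness
constants $\phi_n$, under the restriction
$\lambda_n\leq(1-\varepsilon)(1+\varepsilon\phi_n)/\phi_n$ on the
relaxations. Their theorem gives summability of the residuals and reduces
weak convergence to a condition on cluster points. They verified that
condition for the forward-backward algorithm when the parameters keep a
positive distance from the boundary of the admissible region.

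We remove both restrictions, with conditions which are necessary as well
as sufficient. Theorem~\ref{t:main} allows every
$\lambda_n\in\left]0,1/\phi_n\right]$ and adds a fourth-order estimate
whose weight is optimal (Corollary~\ref{c:exact}). Theorem~\ref{t:fb}
settles the cluster point condition for forward-backward splitting: if
$0<\gamma_n<4\beta$ and $0<\lambda_n\leq2-\gamma_n/(2\beta)$, the
algorithm converges weakly on every solvable problem if and only if
\begin{equation}\label{e:crit}
\sum_{n\in\NN}\lambda_n(2-\lambda_n)\gamma_n^2=\pinf\quad\text{and}\quad
\sum_{n\in\NN}\lambda_n\gamma_n(2\beta-\lambda_n\gamma_n)=\pinf.
\end{equation}
The main tool is a residual which no admissible step can increase,
whatever its step size and relaxation (Proposition~\ref{p:K}).

The scalar product of $\HH$ is $\scal{\cdot}{\cdot}$, the distance to a set
$S$ is $d_S$, and $\weakly$ stands for weak convergence. In examples,
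$\RR^2$ is identified with $\mathbb C$, and a complex number with the
corresponding multiplication operator.

\section{Descent estimates for compositions of averaged operators}

Let $m\geq2$, let $(\alpha_i)_{1\leq i\leq m}\in\left]0,1\right[^m$, and set
\begin{equation}\label{e:const}
c_i=\frac{1-\alpha_i}{\alpha_i},\quad
c=\bigg(\sum_{i=1}^m\frac1{c_i}\bigg)^{-1},\quad
\phi=\frac1{1+c},\quad\theta_i=\frac c{c_i},\quad
\omega=1-\sum_{i=1}^m\theta_i^3.
\end{equation}
Then $\sum_i\theta_i=1$, $\omega>0$, and $\phi$ is the averagedness
constant of \cite[Proposition~2.5]{CY}. With
$\lambda\in\left]0,1/\phi\right]$ we associate the weight
\begin{equation}\label{e:kappa}
\kappa=\lambda\phi\big(1-\lambda\phi+\phi^2(1-\phi)\omega\big)
\in\left]0,1\right[,
\end{equation}
which does not vanish at $\lambda=1/\phi$. Given operators
$T_1,\ldots,T_m$, we write $T=T_1\cdots T_m$, $T_{i+}=T_{i+1}\cdots T_m$
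for $i<m$, and $T_{m+}=\Id$.

\begin{proposition}\label{p:descent}
Suppose that each $T_i\colon\HH\to\HH$ is $\alpha_i$-averaged, let
$\lambda\in\left]0,1/\phi\right]$, and let $x$ and $y$ be in $\HH$. Set
$r=(\Id-T)x-(\Id-T)y$, $d_i=(\Id-T_i)T_{i+}x-(\Id-T_i)T_{i+}y$,
\[
W=\sum_{i=1}^mc_i\|d_i-\theta_ir\|^2,\quad\text{and}\quad
\Delta=\|x-y\|^2-\|x-y-\lambda r\|^2.
\]
Then the following hold:
\begin{enumerate}
\item $\Delta\geq\lambda(1/\phi-\lambda)\|r\|^2+\lambda W$.
\item $\kappa\|r/\phi\|^4\leq432\|x-y\|^2\Delta$.
\end{enumerate}
\end{proposition}
\begin{proof}
Set $v_0=Tx-Ty$, $v_i=T_{i+}x-T_{i+}y$, $e_i=d_i-\theta_ir$, and
$\rho=\|x-y\|$. Then $d_i=v_i-v_{i-1}$, $\sum_ie_i=0$, $\|v_i\|\leq\rho$,
and, by \eqref{e:av},
$s_i=\|v_i\|^2-\|v_{i-1}\|^2-c_i\|d_i\|^2\geq0$.

(i): Since $c_i\theta_i=c$, we have
\begin{equation}\label{e:square}
\sum_ic_i\|d_i\|^2=c\|r\|^2+W.
\end{equation}
Hence $D=W+\sum_is_i$ equals $\rho^2-\|v_0\|^2-c\|r\|^2$. As $v_0=v_m-r$,
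this reads $2\scal{v_m}{r}=\|r\|^2/\phi+D$. Therefore
\begin{equation}\label{e:Delta}
\Delta=\lambda(1/\phi-\lambda)\|r\|^2+\lambda D,\qquad
c\|r\|^2\leq\rho^2,\qquad\|r\|\leq2\phi\rho,
\end{equation}
and (i) follows from $D\geq W$.

(ii): The numbers $\tau_i=\sum_{j>i}\theta_j-\sum_{j<i}\theta_j$ are the
midpoints of a partition of $[-1,1]$ into intervals of lengths
$2\theta_i$. Integrating $t$ and $t^2$ over these intervals gives
$\sum_i\theta_i\tau_i=0$ and $\sum_i\theta_i\tau_i^2=\omega/3$. Set
$E=\sqrt{\omega W/(3c)}$. By Cauchy--Schwarz,
\[
\sum_i|\tau_i|\,\|e_i\|\leq E\quad\text{and}\quad
\Big(\sum_i\theta_i|\tau_i|\Big)\Big(\sum_j\|e_j\|\Big)\leq E.
\]
Moreover, $v_i+v_{i-1}=v_0+v_m-\tau_ir+\sum_{j<i}e_j-\sum_{j>i}e_j$.
Consequently,
\begin{align*}
-\sum_is_i\leq\sum_i\tau_is_i
&=\sum_i\tau_i\scal{v_i+v_{i-1}}{e_i}
+\sum_i\theta_i\tau_i\scal{v_i+v_{i-1}}{r}
-\sum_i\tau_ic_i\|\theta_ir+e_i\|^2\\
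&\leq2\rho E+\Big(E\|r\|-\frac\omega3\|r\|^2\Big)+\big(2cE\|r\|+W\big).
\end{align*}
Since $(1+2c)\|r\|\leq4\rho$, we obtain
$\omega\|r\|^2/3\leq D+6\rho E$. Thus either $\omega\|r\|^2\leq6D$, and
then $c\omega\|r\|^4\leq6\rho^2D$, or $\omega\|r\|^2\leq36\rho E$, and
then $c\omega\|r\|^4\leq432\rho^2W$. In both cases \eqref{e:Delta} yields
\[
\kappa\|r/\phi\|^4
=\lambda(1/\phi-\lambda)\|r\|^2\|r/\phi\|^2+\lambda c\omega\|r\|^4
\leq432\rho^2\Delta.\qedhere
\]
\end{proof}

Up to an absolute constant, the weight $\kappa$ cannot be improved for any
value of the parameters.

\begin{proposition}\label{p:sharp}
There exist linear $\alpha_i$-averaged operators $T_i$ on $\RR^2$ such
that, for every $x\in\RR^2$ and every $\lambda\in\left]0,1/\phi\right]$,
\[
\|x-Tx\|/\phi\geq\|x\|/12\quad\text{and}\quad
\|x+\lambda(Tx-x)\|^2\geq(1-\kappa)\|x\|^2.
\]
\end{proposition}
\begin{proof}
Set $t=\phi/12$, $\zeta_i=2t\ii/(1+(c+\theta_i)t\ii)$, and
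$T_i=1-\theta_i\zeta_i$. The real part of $1/(\theta_i\zeta_i)$ is
$1/(2\alpha_i)$. Hence $1+(T_i-1)/\alpha_i$ is a rotation, and $T_i$
satisfies \eqref{e:av} with equality. It is enough to consider $x=1$. We
use the notation of the preceding proof with $y=0$, so that $D=W$.

We have $d_i=\theta_i\xi_i$, where $\xi_i=\zeta_iv_i$. Hence
$|\xi_i|\leq2t$ and $|v_i-1|\leq2t$. Setting $\zeta=2t\ii/(1+ct\ii)$, we
get $|\zeta|\geq3t/2$ and
$|\xi_i-\zeta|\leq|\zeta_i|\,|v_i-1|+|\zeta_i-\zeta|\leq6t^2\leq t/2$.
Thus $r=\sum_i\theta_i\xi_i$ satisfies $t\leq|r|\leq2t$, and
\[
W=\frac c2\sum_{i\neq j}\theta_i\theta_j|\xi_i-\xi_j|^2
\leq72ct^4\Big(1-\sum_i\theta_i^2\Big)\leq72c\omega t^4.
\]
By \eqref{e:Delta},
$\Delta\leq4t^2\lambda(1/\phi-\lambda)+72\lambda c\omega t^4\leq\kappa$.
\end{proof}

\begin{remark}
The constant $\phi$ is due to Ogura and Yamada \cite{OY} for $m=2$; see
\cite{Ceg,CY} for general $m$. Its tightness for $m=2$ was proved in
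\cite{HRY}. For $m=2$, the identity \eqref{e:square} appears in the proofs
given in \cite{BDP,CY}, where the term $W$ is then discarded.
Proposition~\ref{p:descent}(ii) comes from keeping that term.
\end{remark}

\section{Algorithms}

We need the following properties of quasi-Fej\'er sequences.

\begin{lemma}[{\cite[Section~3]{Com01}}]\label{l:fejer}
Let $S\subset\HH$ be nonempty and closed, and let
$(\varepsilon_n)_{n\in\NN}$ be nonnegative and summable. Suppose that
$\|x_{n+1}-x\|\leq\|x_n-x\|+\varepsilon_n$ for all $x\in S$ and $n\in\NN$.
Then $(\|x_n-x\|)_{n\in\NN}$ converges for every $x\in S$. The sequence
$(x_n)_{n\in\NN}$ converges weakly to a point in $S$ if and only if all its
weak sequential cluster points lie in $S$. It converges strongly if
$\inte S\neq\varnothing$, and it converges strongly to a point in $S$ if
and only if $\varliminf d_S(x_n)=0$.
\end{lemma}

\begin{theorem}\label{t:main}
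Let $m\geq2$ and $x_0\in\HH$. For $1\leq i\leq m$ and $n\in\NN$, let
$\alpha_{i,n}\in\left]0,1\right[$, let $T_{i,n}\colon\HH\to\HH$ be
$\alpha_{i,n}$-averaged, and let $e_{i,n}\in\HH$. Define $c_{i,n}$,
$\theta_{i,n}$, and $\phi_n$ by \eqref{e:const}, let
$\lambda_n\in\left]0,1/\phi_n\right]$, define $\kappa_n$ by
\eqref{e:kappa}, and set
\[
x_{n+1}=x_n+\lambda_n\Big(T_{1,n}\big(T_{2,n}(\cdots(T_{m,n}x_n+e_{m,n})
\cdots)+e_{2,n}\big)+e_{1,n}-x_n\Big).
\]
Suppose that $S=\bigcap_{n\in\NN}\Fix(T_{1,n}\cdots T_{m,n})\neq
\varnothing$ and that $\sum_n\lambda_n\|e_{i,n}\|<\pinf$ for every $i$.
Set $r_n=x_n-T_{1,n}\cdots T_{m,n}x_n$. Then the following hold:
\begin{enumerate}
\item $\sum_n\lambda_n(1/\phi_n-\lambda_n)\|r_n\|^2<\pinf$.
\item For every $x\in S$ and every $i\in\{1,\ldots,m\}$,
\[
\sum_{n\in\NN}\lambda_nc_{i,n}\big\|(\Id-T_{i,n})T_{i+,n}x_n
-(\Id-T_{i,n})T_{i+,n}x-\theta_{i,n}r_n\big\|^2<\pinf.
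\]
\item $\sum_n\kappa_n\|r_n/\phi_n\|^4<\pinf$.
\item $(x_n)_{n\in\NN}$ converges weakly to a point in $S$ if and only if
all its weak sequential cluster points lie in $S$. The convergence is then
strong if $\inte S\neq\varnothing$.
\item $(x_n)_{n\in\NN}$ converges strongly to a point in $S$ if and only
if $\varliminf d_S(x_n)=0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $x\in S$, and set $z_n=x_n-\lambda_nr_n$ and
$\varepsilon_n=\lambda_n\sum_i\|e_{i,n}\|$. Since the operators are
nonexpansive, $\|x_{n+1}-z_n\|\leq\varepsilon_n$. By
Proposition~\ref{p:descent}(i),
$\Delta_n=\|x_n-x\|^2-\|z_n-x\|^2\geq0$. Hence
$\|x_{n+1}-x\|\leq\|x_n-x\|+\varepsilon_n$ and, $S$ being closed,
Lemma~\ref{l:fejer} gives (iv), (v), and the boundedness of
$(x_n)_{n\in\NN}$. In turn, there is a constant $\nu$ such that
$\|x_{n+1}-x\|^2\leq\|x_n-x\|^2-\Delta_n+\nu\varepsilon_n$ for all $n$.
Thus $\sum_n\Delta_n<\pinf$, and (i)--(iii) follow from
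Proposition~\ref{p:descent}.
\end{proof}

\begin{corollary}\label{c:exact}
Fix the parameters $(\alpha_{i,n})$ and $(\lambda_n)$ of
Theorem~\ref{t:main}. Call an \emph{instance} any choice of a space,
operators, errors, and initial point satisfying its assumptions. Then the
following hold:
\begin{enumerate}
\item $\varliminf\|r_n\|/\phi_n=0$ in every instance if and only if
$\sum_n\kappa_n=\pinf$.
\item $r_n/\phi_n\to0$ in every instance if and only if
$\inf_n\kappa_n>0$.
\end{enumerate}
\end{corollary}
\begin{proof}
Sufficiency follows from Theorem~\ref{t:main}(iii). Conversely, let
$I\subset\NN$ be an infinite set such that $\sum_{n\in I}\kappa_n<\pinf$.
One can take $I=\NN$ if the condition in (i) fails, and such a set exists
if the condition in (ii) fails. In $\RR^2$, take $x_0=1$, no errors, the
operators of Proposition~\ref{p:sharp} for $n\in I$, and the identity for
$n\notin I$. Then $0\in S$ and
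$\|x_n\|^2\geq\prod_{k\in I}(1-\kappa_k)>0$. Hence
$\inf_{n\in I}\|r_n\|/\phi_n>0$.
\end{proof}

\begin{remark}
Theorem~\ref{t:main} contains \cite[Theorem~3.5]{CY}. Indeed, the
restriction $\lambda_n\leq(1-\varepsilon)(1+\varepsilon\phi_n)/\phi_n$
made there implies $1/\phi_n-\lambda_n\geq\varepsilon(1/\phi_n-1)$. By
\eqref{e:square}, items (i) and (ii) then show that the term
$\theta_{i,n}r_n$ can be deleted from (ii), which is the form stated in
\cite{CY}. Item (iii) remains informative when (i) is void. For instance,
if $\alpha_{i,n}\in[\varepsilon,1-\varepsilon]$ and $\lambda_n=1/\phi_n$
for all $i$ and $n$, then $\inf_n\kappa_n>0$ and $r_n\to0$.
\end{remark}

\section{Application to forward-backward splitting}

In this section $A\colon\HH\to2^\HH$ is maximally monotone and
$B\colon\HH\to\HH$ is $\beta$-cocoercive, that is,
$\scal{x-y}{Bx-By}\geq\beta\|Bx-By\|^2$ for all $x$ and $y$. We set
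$M=A+B$ and assume that $Z=\zer M\neq\varnothing$. The following facts can
be found in \cite{BC}. The resolvent $J_A=(\Id+A)^{-1}$ of a maximally
monotone operator is nonexpansive and everywhere defined. The operator $M$
is maximally monotone. Its graph is sequentially closed in
$\HH^{\rm weak}\times\HH^{\rm strong}$; in particular, $Z$ is closed.

Replacing $(A,B,\gamma)$ by $(2\beta A,2\beta B,\gamma/(2\beta))$ does not
change the algorithm, so we assume until Theorem~\ref{t:fb} that
$\beta=1/2$. Then $B$ is $2$-Lipschitzian. A pair
$(\gamma,\lambda)\in\left]0,\pinf\right[^2$ is \emph{admissible} if
$\gamma+\lambda\leq2$. We write $h=\lambda\gamma$, so that
\begin{equation}\label{e:h}
1-h=(1-\gamma)^2+\gamma(2-\gamma-\lambda).
\end{equation}
The forward-backward step is
$F_{\gamma,\lambda}x=x+\lambda(J_{\gamma A}(x-\gamma Bx)-x)$.
Equivalently,
\begin{equation}\label{e:F}
F_{\gamma,\lambda}x=x-hu,\quad\text{where}\quad u-Bx\in A(x-\gamma u).
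\end{equation}
Set $q(u,b)=\|b-\gamma u\|^2+\gamma(2-\gamma-\lambda)\|u\|^2$, which is
nonnegative for admissible pairs. Expanding the squares shows that, for
arbitrary $x$, $u$, and $b$ in $\HH$, and with $p=x-\gamma(u-b)$,
\begin{align}
\|x-hu\|^2&=\|x\|^2-2h\scal{x-\gamma u}{u-b}
-h\big(2\scal xb-\|b\|^2\big)-hq(u,b)\label{e:I1}\\
&=\|x\|^2-2h\scal p{u-b}-h\big(2\scal pb-\|b\|^2\big)-hq(u,b).\label{e:I2}
\end{align}
Applying \eqref{e:I1} to the difference of two instances of \eqref{e:F},
we see that $F_{\gamma,\lambda}$ is nonexpansive for admissible pairs. If
$v\in Mz$, then $z=J_{\gamma A}(z-\gamma Bz+\gamma v)$, hence
$\|F_{\gamma,\lambda}z-z\|\leq h\|v\|$. Therefore
\begin{equation}\label{e:drift}
(\forall(z,v)\in\gra M)(\forall x\in\HH)\quad
\|F_{\gamma,\lambda}x-z\|\leq\|x-z\|+h\|v\|.
\end{equation}

For $\epsilon\geq0$, the enlargement $A^\epsilon$ of \cite{BIS} is defined
as follows: $c\in A^\epsilon z$ if $\scal{z-z'}{c-c'}\geq-\epsilon$ for all
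$(z',c')\in\gra A$. Our residual is modeled on Peetre's $K$-functional.

\begin{definition}
For $\Gamma\geq1$ and $x\in\HH$, $K_\Gamma(x)\geq0$ is given by
\[
K_\Gamma(x)^2=\inf\big\{\|x-z\|^2+\Gamma^2\|c+Bz\|^2+3\Gamma\epsilon
\;\big|\;\epsilon\geq0,\;z\in\HH,\;c\in A^\epsilon z\big\}.
\]
For $\delta>0$, $Z_\delta$ is the set of points $z$ such that $Mz$
contains a vector of norm at most $\delta$.
\end{definition}

\begin{lemma}\label{l:K}
Let $\Gamma\geq1$ and $x\in\HH$. Then the following hold:
\begin{enumerate}
\item $K_\Gamma(x)\leq\|x-z\|+\Gamma\|v\|$ for every $(z,v)\in\gra M$. In
particular, $K_\Gamma(x)\leq d_{Z_\delta}(x)+\Gamma\delta$.
\item If $K_\Gamma(x)<\eta$ and $\delta\geq3\eta/\sqrt\Gamma$, then
$d_{Z_\delta}(x)\leq\eta(1+1/\sqrt\Gamma)$.
\item If $K_\Gamma(x_n)\to0$, then every weak sequential cluster point of
$(x_n)_{n\in\NN}$ lies in $Z$.
\end{enumerate}
\end{lemma}
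\begin{proof}
(i): Take $\epsilon=0$.

(ii): Take $(z,c,\epsilon)$ with value less than $\eta^2$, and set
$z'=J_A(z+c)$ and $c'=z+c-z'\in Az'$. Then
$\|z-z'\|^2=\|c-c'\|^2=-\scal{z-z'}{c-c'}\leq\epsilon\leq\eta^2/(3\Gamma)$.
Hence $\|c'+Bz'\|\leq\eta/\Gamma+3\sqrt\epsilon\leq\delta$ and
$\|x-z'\|\leq\eta+\sqrt\epsilon$.

(iii): Combine (ii) and the closedness property of $\gra M$.
\end{proof}

\begin{proposition}\label{p:K}
Suppose that $(\gamma,\lambda)$ is admissible, or that $B=0$, $\gamma>0$,
and $0<\lambda\leq2$. Let $\Gamma\geq\max\{1,12\gamma\}$. Then
$K_\Gamma(F_{\gamma,\lambda}x)\leq K_\Gamma(x)$ for every $x\in\HH$.
\end{proposition}
\begin{proof}
The values of $q$ used below are nonnegative in both cases, since
$q(u,0)=\gamma(2-\lambda)\|u\|^2$. Let $c_0\in A^\epsilon z_0$ and set
$v_0=c_0+Bz_0$, $g=\Gamma/2$, $\vartheta=\gamma/g\leq1/6$, and
$\theta=h/g\leq1/3$. Since $A$ is maximally monotone, there exists
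$(z_1,c_1)\in\gra A$ such that $z_1+\gamma c_1=z_0+\gamma c_0-gv_0$. Set
$f=(c_0-c_1)/g$ and $p=v_0-\gamma f$. For $t\in[0,1]$, we have
\[
z_t:=(1-t)z_0+tz_1=z_0-tgp\quad\text{and}\quad
c_t:=(1-t)c_0+tc_1=c_0-tgf.
\]
Moreover, $Q:=\scal{z_0-z_1}{c_0-c_1}=g^2\scal pf\geq-\epsilon$. For every
$(z',c')\in\gra A$,
\[
\scal{z_t-z'}{c_t-c'}=(1-t)\scal{z_0-z'}{c_0-c'}+t\scal{z_1-z'}{c_1-c'}
-t(1-t)Q.
\]
Hence $c_t\in A^{\epsilon_t}z_t$, where
$\epsilon_t=(1-t)(\epsilon+tQ)\geq0$. This is the transportation formula of
\cite{BSS}.

Let $u$ be as in \eqref{e:F} and apply \eqref{e:I1} to
$(x-z_0,u-p,Bx-Bz_0)$. Since $z_\vartheta=z_0-\gamma p$ and
$c_\vartheta=p-Bz_0$, the first scalar product in \eqref{e:I1} is
$\scal{(x-\gamma u)-z_\vartheta}{(u-Bx)-c_\vartheta}\geq
-\epsilon_\vartheta$. Using cocoercivity and $z_\theta=z_0-hp$, we obtain
\begin{equation}\label{e:K1}
\|F_{\gamma,\lambda}x-z_\theta\|^2\leq\|x-z_0\|^2
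+2h(1-\vartheta)(\epsilon+\vartheta Q).
\end{equation}
Next, set $b=(Bz_0-Bz_\theta)/h$. By cocoercivity, $2\scal pb\geq\|b\|^2$.
Since $v_0-h(f+b)=c_\theta+Bz_\theta$, applying \eqref{e:I2} to
$(v_0,f+b,b)$ gives
\begin{equation}\label{e:K2}
\Gamma^2\|c_\theta+Bz_\theta\|^2\leq\Gamma^2\|v_0\|^2-8hQ.
\end{equation}
Finally, $3\Gamma\epsilon_\theta=3\Gamma\epsilon+6h((1-\theta)Q-\epsilon)$.
Adding this to \eqref{e:K1} and \eqref{e:K2} yields
\[
K_\Gamma(F_{\gamma,\lambda}x)^2\leq\|x-z_0\|^2+\Gamma^2\|v_0\|^2
+3\Gamma\epsilon-h\big((4+2\vartheta)\epsilon+kQ\big),
\]
where $k=2+6\theta-2\vartheta(1-\vartheta)\in[0,4]$. As $Q\geq-\epsilon$,
we have $(4+2\vartheta)\epsilon+kQ\geq0$. It remains to take the infimum
over $(z_0,c_0,\epsilon)$.
\end{proof}

We now consider an exact orbit $x_{n+1}=F_{\gamma_n,\lambda_n}x_n$ with
admissible parameters. To \emph{center at} $z\in Z$ means to replace
$(A,B)$ by $(A+Bz,B-Bz)$ and to move the origin to $z$. Apart from the
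translation, this does not affect $F_{\gamma,\lambda}$, $M$, or $K_\Gamma$,
and it ensures that $0\in A0$ and $B0=0$. After centering, write
$x_{n+1}=x_n-h_nu_n$ as in \eqref{e:F} and set
\begin{gather*}
t_n=\sum_{k<n}h_k,\quad p_n=\gamma_nu_n,\quad y_n=x_n-p_n,\quad
b_n=Bx_n,\quad w_n=b_n-p_n,\\
a_n=u_n-b_n\in Ay_n,\quad v_n=a_n+By_n\in My_n,\quad
\mu_n=\scal{y_n}{a_n}\geq0,\quad
\nu_n=\scal{x_n}{b_n}-\tfrac12\|b_n\|^2\geq0,\\
s_n=2\mu_n+2\nu_n+\|w_n\|^2+\gamma_n(2-\gamma_n-\lambda_n)\|u_n\|^2.
\end{gather*}
Note that $\|v_n-u_n\|\leq2\|p_n\|$. Below, $C$ denotes positive constants
which do not depend on $n$ or on the time variables, and which may change
from one occurrence to the next.

\begin{lemma}\label{l:orbit}
The following hold:
\begin{enumerate}
\item $\|x_{n+1}\|^2=\|x_n\|^2-h_ns_n$. Hence $\sum_nh_ns_n<\pinf$, and the
sequences $(x_n)$, $(y_n)$, $(p_n)$, $(b_n)$, $(w_n)$, and $(\nu_n)$ are
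bounded.
\item $(1-h_n)(\|p_n\|^4+\|b_n\|^4)\leq Cs_n$.
\item $K_{24}(x_n)\leq122\|u_n\|$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i): Use \eqref{e:I1}, $\|b_n\|\leq2\|x_n\|$, and
$\|y_n\|\leq\|x_n-\gamma_nb_n\|$.

(ii): We drop the index $n$. Eliminating $\scal yb$ between
$\gamma\mu=(1-\gamma)\scal yb-\scal yw$ and
$2\nu=2\scal yb+\|p\|^2-\|w\|^2$ gives
\[
(1-\gamma)\|p\|^2=(1-\gamma)(2\nu+\|w\|^2)-2\gamma\mu-2\scal yw.
\]
Thus $|1-\gamma|\,\|p\|^2\leq2s+C\sqrt s$. Since $p$ is bounded, it
follows that $(1-\gamma)^2\|p\|^4\leq Cs$. We also have
$\gamma(2-\gamma-\lambda)\|p\|^4\leq Cs$ and $\|w\|^4\leq Cs$. The claim
follows from \eqref{e:h} and $b=p+w$.

(iii): Apply Lemma~\ref{l:K}(i) to $(y_n,v_n)$ and use $\gamma_n<2$.
\end{proof}

By Proposition~\ref{p:K}, $(K_{24}(x_n))_{n\in\NN}$ is nonincreasing. If
its limit is $0$, weak convergence is immediate. The next result treats the
other case, by testing the orbit against weak limits of its own time
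translates.

\begin{proposition}\label{p:weak}
Suppose that $\sum_nh_n\gamma_n(2-\lambda_n)=\pinf$, that
$\sum_nh_n(1-h_n)=\pinf$, and that $\inf_nK_{24}(x_n)>0$. Then
$(x_n)_{n\in\NN}$ converges weakly to a point in $Z$.
\end{proposition}
\begin{proof}
Center at any point of $Z$. By Lemma~\ref{l:orbit}(iii),
$\inf_n\|u_n\|>0$.

\medskip\noindent
\emph{Step 1: the set $I=\{n\in\NN\mid h_n\geq1/2\}$ is finite.}
For $n\in I$ we have $\gamma_n\geq1/4$, and $\sum_{n\in I}s_n<\pinf$. Hence
Lemma~\ref{l:orbit}(ii) gives $\sum_{n\in I}(1-h_n)<\pinf$, and therefore
$\sum_{n\notin I}h_n=\pinf$. Suppose that $I$ is infinite. Along $I$ we
have $h_n\to1$ and $w_n\to0$. By \eqref{e:h}, $\gamma_n\to1$ and
$\lambda_n\to1$ along $I$, and hence
\[
a_n=(1/\gamma_n-1)p_n-w_n\to0\quad\text{and}\quad
x_{n+1}-y_n=(1-\lambda_n)p_n\to0.
\]
In particular, $(v_n)_{n\in I}$ is bounded. For $n\in I$ and $k>n$,
\eqref{e:drift} and Lemma~\ref{l:K}(i) yield
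\[
\|x_k-y_n\|\leq\|x_{n+1}-y_n\|+C(t_k-t_{n+1}),\qquad
K_{24}(x_k)\leq49\|x_k-y_n\|+24\|a_n\|+24\|b_k\|.
\]
So there exists $\eta>0$ such that $\|b_k\|\geq\eta$ whenever $n\in I$ is
large, $k>n$, and $t_k-t_{n+1}\leq\eta$. If moreover $k\notin I$, then
$s_k\geq1/C$ by Lemma~\ref{l:orbit}(ii). Thus, for large consecutive
elements $n<n'$ of $I$,
\[
\min\{\eta,t_{n'}-t_{n+1}\}\leq C\sum_{n<k<n'}h_ks_k.
\]
It follows that the numbers $t_{n'}-t_{n+1}=\sum_{n<k<n'}h_k$ are summable.
This contradicts $\sum_{k\notin I}h_k=\pinf$.

Discarding finitely many terms, we assume that $h_n<1/2$ for all $n$.
Whichever point of $Z$ is the center, we then have
\begin{equation}\label{e:small}
\|p_n\|^4+\|b_n\|^4\leq Cs_n,\qquad
\gamma_n(2-\lambda_n)\leq\gamma_n^2+Cs_n,\qquad
\sum_{n\in\NN}h_n\gamma_n^2=\pinf.
\end{equation}
The second relation uses $\inf_n\|u_n\|>0$, and the third follows from the
second. In particular, $t_n\to\pinf$. Define $x(t)=x_n-(t-t_n)u_n$ for
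$t\in[t_n,t_{n+1}[$, and $x(t)=x_0$ for $t<0$. Extend every other sequence
as a step function: $y(t)=y_n$ for $t\in[t_n,t_{n+1}[$, and so on. Then
$x'=-u$ a.e.\ on $[0,\pinf[$ and, since $h_n\leq2\gamma_n$,
$\|x(t)-y(t)\|\leq\|p(t)\|$. As $\int_0^\pinf s<\pinf$, \eqref{e:small} and
H\"older's inequality give
\begin{equation}\label{e:window}
(\forall T>0)\quad\int_{t-T}^{t+T}\big(\|p\|+\|b\|+\mu+\nu\big)\to0
\quad\text{as}\quad t\to\pinf.
\end{equation}

\medskip\noindent
\emph{Step 2: there exist $z\in Z$ and numbers $\epsilon(T)$, tending to
$0$ as $T\to\pinf$, such that $\overline x_T(t)=T^{-1}\int_t^{t+T}x$
satisfies}
\begin{equation}\label{e:erg}
(\forall e\in\HH)\quad\varlimsup_{t\to\pinf}
|\scal{\overline x_T(t)-z}{e}|\leq\epsilon(T)\|e\|.
\end{equation}
By Proposition~\ref{p:K}, the number
$\ell=\sup_{\Gamma\geq24}\lim_nK_\Gamma(x_n)\leq\|x_0\|$ is well defined.
Lemma~\ref{l:K}(ii) with $\Gamma\to\pinf$, and Lemma~\ref{l:K}(i), give
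respectively
\begin{equation}\label{e:ell}
(\forall\delta>0)\;\;\varlimsup_nd_{Z_\delta}(x_n)\leq\ell
\qquad\text{and}\qquad
\lim_{\delta\downarrow0}\varliminf_nd_{Z_\delta}(x_n)\geq\ell.
\end{equation}
Hence there exist $\delta_n\to0$ and $z_n\in Z_{\delta_n}$ such that
$\varlimsup\|x_n-z_n\|\leq\ell$. Let $z(\cdot)$ be the associated step
function. Fix $T\geq1$, let a bar denote the mean over $[t,t+T]$, and let
$t\to\pinf$. For $t\in[t_n,t_{n+1}[$ and $\sigma\in[t,t+T]$,
\eqref{e:drift} gives $\|x(\sigma)-z_n\|\leq\|x_n-z_n\|+(T+1)\delta_n$.
Thus
\begin{equation}\label{e:upper}
\varlimsup_{t\to\pinf}\overline{\|x-z(t)\|^2}\leq\ell^2.
\end{equation}
On the other hand, by \eqref{e:window}, $\overline x-\overline y\to0$,
$\overline v=(x(t)-x(t+T))/T+o(1)$, and the mean of
$\scal yv=\mu+\scal y{By}$ tends to $0$. Set
$z'=J_M(\overline y+\overline v)$ and
$v'=\overline y+\overline v-z'\in Mz'$. Averaging the inequality
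$\scal{y-z'}{v-v'}\geq0$ yields
\[
\|\overline y-z'\|^2=\|\overline v-v'\|^2
=-\scal{\overline y-z'}{\overline v-v'}
\leq\overline{\scal yv}-\scal{\overline y}{\overline v}\leq C/T+o(1).
\]
So $d_{Z_\delta}(\overline x)\leq\delta$ for large $t$, where
$\delta=C/\sqrt T$ and $C$ does not depend on $T$. For
$\sigma\in[t_k,t_{k+1}[$ it follows that
$\|x(\sigma)-\overline x\|\geq d_{Z_\delta}(x_k)-2\|p_k\|-\delta$. By
\eqref{e:window}, \eqref{e:ell}, and Jensen's inequality,
\[
\varliminf_{T\to\pinf}\varliminf_{t\to\pinf}
\overline{\|x-\overline x\|^2}\geq\ell^2.
\]
Since $\|\overline x-z(t)\|^2=\overline{\|x-z(t)\|^2}
-\overline{\|x-\overline x\|^2}$, we deduce from \eqref{e:upper} that
$\epsilon(T):=\varlimsup_{t}\|\overline x_T(t)-z(t)\|\to0$ as $T\to\pinf$.

The sequence $(z_n)_{n\in\NN}$ is bounded and its weak sequential cluster
points lie in $Z$. Let $z$ and $\widetilde z$ be two of them. Since
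$\|x_n-z\|$ and $\|x_n-\widetilde z\|$ converge,
$\scal{x_n}{z-\widetilde z}$ has a limit. For each $T$,
$\scal{\overline x_T(t)}{z-\widetilde z}$ has the same limit, and therefore
so does $\scal{z_n}{z-\widetilde z}$. This forces $z=\widetilde z$. Thus
$z_n\weakly z$ and \eqref{e:erg} holds. From now on we center at this point
$z$.

\medskip\noindent
\emph{Step 3: for every $\rho\in L^1(\RR)$,
$\int\rho(\sigma)x(t+\sigma)\,d\sigma\weakly0$ as $t\to\pinf$.}
Let $\tau_k\to\pinf$. The function $x$ is bounded and takes its values in a
separable subspace, and $L^1(\RR)$ is separable. After passing to a
subsequence, the weak limit $\Lambda\rho$ of
$\int\rho(\sigma)x(\tau_k+\sigma)\,d\sigma$ therefore exists for every
$\rho\in L^1(\RR)$. The operator $\Lambda\colon L^1(\RR)\to\HH$ is linear
and bounded, and we must show that $\Lambda=0$.

The monotonicity of $A$ and the cocoercivity of $B$ give, for $n\in\NN$ and
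$t\geq0$,
\begin{gather}
\scal{y(t)}{a_n}+\scal{y_n}{u(t)-b(t)}\leq\mu_n+\mu(t),\label{e:pair}\\
\scal{y(t)+p(t)}{b_n}\leq\nu_n+\nu(t)+\scal{b_n-x_n}{b(t)}.\notag
\end{gather}
Let $\chi\geq0$ be of class $C^1$ with compact support. Put
$t=\tau_k+\sigma$, integrate against $\chi(\sigma)$, and integrate the term
in $u=-x'$ by parts. Letting $k\to\pinf$ and using \eqref{e:window}, we get
\begin{equation}\label{e:test}
\scal{\Lambda\chi}{a_n}+\scal{y_n}{\Lambda\chi'}\leq\mu_n\int\chi
\quad\text{and}\quad\scal{\Lambda\chi}{b_n}\leq\nu_n\int\chi.
\end{equation}
By a cutoff argument, \eqref{e:test} holds for every nonnegative
$\chi\in C^1(\RR)$ such that $\chi$ and $\chi'$ are integrable.

Now let $\rho\in C^3(\RR)$ be positive, with $\int\rho=1$ and
$|\rho^{(j)}|\leq C\rho$ for $j\leq3$. It suffices to show that
$\Lambda\rho=0$ for such functions. Indeed, if $\chi\in C_c^\infty(\RR)$
and $L$ is large, then $L/\cosh$ and $\chi+L/\cosh$ are both multiples of
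such functions. Set $\rho_t=\rho(\cdot-t)$ and $P(t)=\Lambda\rho_t$. The
derivatives $P^{(j)}(t)=(-1)^j\Lambda\rho_t^{(j)}$ are bounded for
$j\leq3$. Define
\[
g_n(t)=\scal{P(t)}{u_n}\quad\text{and}\quad
N_n(t)=\mu_n+\nu_n-g_n(t)+\scal{y_n}{P'(t)}.
\]
Adding the two inequalities in \eqref{e:test}, for $\chi=\rho_t$ and for
$\chi=C\rho_t\pm\rho_t^{(j)}$ with $j\in\{1,2\}$, we obtain $N_n\geq0$ and
$|N_n'|+|N_n''|\leq CN_n$. Consequently, for all real $t$ and $t'$,
\begin{equation}\label{e:harnack}
N_n(t')\leq e^{C|t-t'|}N_n(t)\quad\text{and}\quad
|g_n'(t)|+|g_n''(t)|\leq C\big(1+N_n(t)\big).
\end{equation}
Furthermore, since $\gamma_nu_n=p_n=b_n-w_n$, the second inequality in
\eqref{e:test} gives
\begin{equation}\label{e:g}
\gamma_ng_n(t)\leq\nu_n+C\|w_n\|\leq C\sqrt{s_n},
\quad\text{while}\quad\gamma_n|g_n'(t)|\leq C\|p_n\|.
\end{equation}

Set $D_n(t)=\scal{x_{n+1}}{P(t+h_n)}-\scal{x_n}{P(t)}$. Differentiating
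$\sigma\mapsto\scal{x_n-\sigma u_n}{P(t+\sigma)}$ yields
\[
D_n(t)=\int_0^{h_n}\big(N_n(t+\sigma)-\mu_n-\nu_n
+(\gamma_n-\sigma)g_n'(t+\sigma)\big)\,d\sigma.
\]
Since $|\gamma_n-\sigma|\leq\gamma_n$ on $[0,h_n]$, \eqref{e:harnack} and
\eqref{e:g} imply that
\begin{equation}\label{e:D1}
D_n(t)\geq h_n\big(N_n(t)/C-s_n-C\|p_n\|\big).
\end{equation}
Alternatively, note that
$\int_0^{h_n}(\gamma_n-\sigma)\,d\sigma=h_n\gamma_n(2-\lambda_n)/2$ and
that $|g_n'(t+\sigma)-g_n'(t)|\leq C\gamma_n(1+N_n(t))$ on $[0,h_n]$.
Together with \eqref{e:small} and \eqref{e:harnack}, this gives
$D_n(t)\geq-Ch_n(\gamma_n^2+s_n)(1+N_n(t))$. We use \eqref{e:D1} when
$N_n(t)$ exceeds a large constant, and the last inequality otherwise. In
all cases,
\begin{equation}\label{e:D2}
D_n(t)\geq-Ch_n(\gamma_n^2+s_n).
\end{equation}

Suppose that $\eta=\|P(0)\|^2/3>0$. The mean of $P$ over $[t-T,t]$ is the
weak limit of $\int\rho(\sigma)\overline x_T(\tau_k+t-T+\sigma)\,d\sigma$.
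By \eqref{e:erg} and Fatou's lemma, its norm is at most $\epsilon(T)$, for
every $t$. Fix $T$ such that $\epsilon(T)\|x_0\|\leq\eta/2$. We claim that
there exist constants $C_1>0$ and $C_2>0$ such that, for all $n$ and $t$,
\begin{equation}\label{e:gain}
\scal{x_n}{P(t)}\geq\eta\quad\Rightarrow\quad
D_n(t)\geq h_n(C_1\gamma_n^2-C_2s_n).
\end{equation}
Indeed, $\scal{x_n}{P(\cdot)}$ takes a value at most $\eta/2$ on $[t-T,t]$.
Hence, if $\scal{x_n}{P(t)}\geq\eta$, there exists $t'\in[t-T,t]$ such that
$\scal{x_n}{P'(t')}\geq\eta/(2T)$. By \eqref{e:g},
\[
N_n(t')\geq\eta/(2T)-C\|p_n\|-C\sqrt{s_n}/\gamma_n.
\]
If $s_n\leq\varepsilon\gamma_n^2$, then $s_n\leq4\varepsilon$ and
$\|p_n\|\leq C\varepsilon^{1/4}$ by \eqref{e:small}. For a small enough
$\varepsilon>0$, independent of $n$ and $t$, \eqref{e:harnack} then gives
$N_n(t)\geq e^{-CT}\eta/(4T)$, and \eqref{e:D1} gives
$D_n(t)\geq C_1h_n\gamma_n^2$ for some $C_1>0$. If instead
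$s_n>\varepsilon\gamma_n^2$, the inequality in \eqref{e:gain} follows from
\eqref{e:D2} once $C_2$ is large enough. This proves the claim.

Since $\int\rho(\sigma)\scal{x(\tau_k+\sigma)}{P(0)}\,d\sigma\to3\eta$ and
$x$ is piecewise affine, we have
$\varlimsup_n\scal{x_n}{P(0)}\geq3\eta$. Choose $n_0$ such that
$\scal{x_{n_0}}{P(0)}\geq2\eta$ and $C_2\sum_{n\geq n_0}h_ns_n\leq\eta$. By
\eqref{e:gain} and induction on $n\geq n_0$,
\[
\scal{x_n}{P(t_n-t_{n_0})}\geq2\eta
+\sum_{k=n_0}^{n-1}h_k(C_1\gamma_k^2-C_2s_k)
\geq\eta+C_1\sum_{k=n_0}^{n-1}h_k\gamma_k^2.
\]
The left-hand side is bounded, which contradicts \eqref{e:small}. Thus
$\Lambda\rho=P(0)=0$.

\medskip\noindent
\emph{Step 4: $x_n\weakly0$.}
Suppose that $x_{n_k}\weakly e$. Let $L>0$ and set
$\rho(\sigma)=L\max\{1-L\sigma,0\}$ for $\sigma\geq0$. Integration by parts
and Step~3 give
\[
\int_0^\pinf\rho(\sigma)u(t_{n_k}\pm\sigma)\,d\sigma
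=\pm\Big(Lx_{n_k}+\int_0^\pinf\rho'(\sigma)x(t_{n_k}\pm\sigma)\,d\sigma\Big)
\weakly\pm Le.
\]
Put $t=t_{n_k}\pm\sigma$ in \eqref{e:pair} and integrate against $\rho$. By
Step~3 and \eqref{e:window}, we obtain in the limit
$\pm L\scal{y_n}e\leq\mu_n/2$. As $L$ is arbitrary, $\scal{y_n}e=0$ for
every $n$, and therefore $\scal{x_{n+1}}e=(1-\lambda_n)\scal{x_n}e$. Since
$\gamma_n<2$, our first assumption implies that
$\sum_n\lambda_n(2-\lambda_n)=\pinf$. Hence every tail of the product of
the numbers $(1-\lambda_n)^2=1-\lambda_n(2-\lambda_n)$ vanishes. Thus
$\scal{x_n}e\to0$, and $e=0$.
\end{proof}

We can now state the convergence criterion, for an arbitrary $\beta$.

\begin{theorem}\label{t:fb}
Let $\beta\in\left]0,\pinf\right[$ and, for every $n\in\NN$, let
$\gamma_n\in\left]0,4\beta\right[$ and
$\lambda_n\in\left]0,2-\gamma_n/(2\beta)\right]$. Consider the iteration
\begin{equation}\label{e:fb}
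x_{n+1}=x_n+\lambda_n\Big(J_{\gamma_nA}\big(x_n-\gamma_n(Bx_n+e_{2,n})\big)
+e_{1,n}-x_n\Big).
\end{equation}
Then the following are equivalent:
\begin{enumerate}
\item $\sum_n\lambda_n(2-\lambda_n)\gamma_n^2=\pinf$ and
$\sum_n\lambda_n\gamma_n(2\beta-\lambda_n\gamma_n)=\pinf$.
\item For every real Hilbert space $\HH$, every maximally monotone $A$ and
$\beta$-cocoercive $B$ such that $\zer(A+B)\neq\varnothing$, every
$x_0\in\HH$, and all errors such that
$\sum_n\lambda_n(\|e_{1,n}\|+\gamma_n\|e_{2,n}\|)<\pinf$, the sequence
$(x_n)_{n\in\NN}$ converges weakly to a point in $\zer(A+B)$.
\item The conclusion of {\rm(ii)} holds whenever $\HH=\RR^2$, $A$ and $B$
are linear, and the errors are zero.
\end{enumerate}
\end{theorem}
\begin{proof}
As above, we can assume that $\beta=1/2$. The series in (i) are then those
of Proposition~\ref{p:weak}.

(i)$\Rightarrow$(ii): First suppose that the errors are zero. By
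Proposition~\ref{p:K}, $(K_{24}(x_n))_{n\in\NN}$ is nonincreasing. If it
tends to $0$, the conclusion follows from \eqref{e:drift},
Lemma~\ref{l:K}(iii), and Lemma~\ref{l:fejer}. Otherwise, it follows from
Proposition~\ref{p:weak}.

Errors are handled by a classical restarting argument; see \cite{Lem}. Set
$\eta_k=\sum_{n\geq k}\lambda_n(\|e_{1,n}\|+\gamma_n\|e_{2,n}\|)$. The
exact orbit started from $x_k$ at time $k$ converges weakly to some
$z^k\in Z$. Since the operators $F_{\gamma_n,\lambda_n}$ are nonexpansive,
it stays within $\eta_k$ of $(x_n)_{n\geq k}$. Thus $(x_n)_{n\in\NN}$ is
bounded, and each of its weak sequential cluster points is within $\eta_k$
of $z^k$. As $\eta_k\to0$ and $Z$ is closed, there is only one such point,
and it lies in $Z$.

(ii)$\Rightarrow$(iii): Clear.

(iii)$\Rightarrow$(i): For $(A,B)=(\ii,0)$ and for $(A,B)=(0,1-\ii)$, we
have $Z=\{0\}$ and, respectively,
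\[
|x_{n+1}|^2=\Big(1-\frac{\lambda_n(2-\lambda_n)\gamma_n^2}{1+\gamma_n^2}
\Big)|x_n|^2\quad\text{and}\quad
|x_{n+1}|^2=\big(1-2h_n(1-h_n)\big)|x_n|^2.
\]
All the factors are strictly positive. With $x_0=1$, convergence to $0$
therefore forces both series to diverge.
\end{proof}

\begin{remark}
Let us compare Theorem~\ref{t:fb} with earlier results.
\begin{enumerate}
\item In \cite[Proposition~4.4]{CY}, it is assumed that
$\varepsilon\leq\gamma_n\leq2\beta/(1+\varepsilon)$ and
$\varepsilon\leq\lambda_n\leq(1-\varepsilon)(2+\varepsilon-
\gamma_n/(2\beta))$. Step sizes up to $4\beta$ are treated in
\cite{BDP,Gis,GM}. There, either the step size is fixed or the parameters
stay away from the boundary of the region. For a fixed step size, the
Krasnosel'ski\u\i--Mann theorem as stated in \cite{BDP} requires that
$\sum_n\lambda_n(2-\gamma/(2\beta)-\lambda_n)=\pinf$. In all these
situations,
\begin{equation}\label{e:suff}
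\sum_{n\in\NN}\lambda_n\gamma_n^2\Big(2-\frac{\gamma_n}{2\beta}
-\lambda_n\Big)=\pinf,
\end{equation}
and \eqref{e:suff} implies \eqref{e:crit} by \eqref{e:h}.
\item Condition \eqref{e:crit} is strictly weaker than \eqref{e:suff}. For
example, let $\lambda_n=2-\gamma_n/(2\beta)$, so that every term in
\eqref{e:suff} is zero. If $\gamma_n=\beta(n+1)^{-a}$ with $a>0$, then
convergence holds on all problems if and only if $a\leq1/3$. If
$\gamma_n=2\beta(1+\delta_n)$ with $|\delta_n|\leq1/2$, it holds if and
only if $\sum_n\delta_n^2=\pinf$.
\item The first series in \eqref{e:crit} is already needed when $B=0$, and
the second when $A=0$. The theorem says that the interaction of the two
operators creates no further obstruction.
\item Santamaria \cite{San} also combines a descent inequality with a
second, nonincreasing functional, for Douglas--Rachford splitting with
fixed step sizes. The functional $K_\Gamma$ depends on neither
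$\gamma_n$ nor $\lambda_n$, which is what allows both to vary freely.
Step~2 above is in the spirit of Baillon's ergodic theorem \cite{Bai}.
\end{enumerate}
\end{remark}

\begin{remark}
Let $\beta=1/2$. For exact orbits, Proposition~\ref{p:K} and
Lemma~\ref{l:orbit} also give the last-iterate bound
\[
K_{24}(x_n)^2\sum_{k=0}^n\lambda_k\gamma_k^2(2-\gamma_k-\lambda_k)
\leq122^2d_Z(x_0)^2.
\]
The parameter region in Theorem~\ref{t:fb} is the largest one on which
each step is nonexpansive for all problems (compare \cite{HRY}). Indeed,
suppose that $\gamma+\lambda>2$, and take $A=\ii(1-\gamma)\varepsilon$,
$B=1-e^{-\ii\gamma\varepsilon}$, and $x=1$. Then
$u=\ii\varepsilon+O(\varepsilon^2)$ and $Bx-\gamma u=O(\varepsilon^2)$, so
\eqref{e:I1} gives
$|F_{\gamma,\lambda}x|^2=1+h\gamma(\gamma+\lambda-2)\varepsilon^2
+O(\varepsilon^3)>1$ for small $\varepsilon>0$. Parameter sequences which
leave the region are not classified here.
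\end{remark}

We conclude with the proximal point algorithm, for which the relaxations
may reach $2$.

\begin{corollary}\label{c:ppa}
Let $(\gamma_n)_{n\in\NN}$ be a bounded sequence in
$\left]0,\pinf\right[$ and let $(\lambda_n)_{n\in\NN}$ be a sequence in
$\left]0,2\right]$. The iteration
$x_{n+1}=x_n+\lambda_n(J_{\gamma_nA}x_n-x_n)$ converges weakly to a zero of
$A$, for every $\HH$, every $x_0$, and every maximally monotone $A$ which
has a zero, if and only if $\sum_n\lambda_n(2-\lambda_n)\gamma_n^2=\pinf$.
\end{corollary}
\begin{proof}
Necessity follows from the example $A=\ii$ above. For sufficiency, take
$B=0$ and $\Gamma=\max\{1,12\sup_n\gamma_n\}$. By \eqref{e:I1}, for every
$z\in Z$,
$\|x_{n+1}-z\|^2\leq\|x_n-z\|^2-\lambda_n(2-\lambda_n)\gamma_n^2\|u_n\|^2$.
Hence $\varliminf\|u_n\|=0$. Since
$K_\Gamma(x_n)\leq(\gamma_n+\Gamma)\|u_n\|$, Proposition~\ref{p:K} gives
$K_\Gamma(x_n)\to0$. We conclude by Lemmas~\ref{l:K}(iii)
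and~\ref{l:fejer}.
\end{proof}

\begin{remark}
For bounded step sizes, Corollary~\ref{c:ppa} unifies the condition
$\sum_n\gamma_n^2=\pinf$ of Br\'ezis and Lions \cite{BL}, which concerns
$\lambda_n\equiv1$, and the condition
$\sum_n\lambda_n(2-\lambda_n)=\pinf$, which concerns a constant step size;
see \cite[Section~5]{Com24}. No claim is made for unbounded step sizes.
\end{remark}

\begin{thebibliography}{99}
\bibitem{Bai} J.-B. Baillon, Un th\'eor\`eme de type ergodique pour les
contractions non lin\'eaires dans un espace de Hilbert,
\emph{C. R. Acad. Sci. Paris S\'er. A} 280 (1975), 1511--1514.
\bibitem{BBR} J.-B. Baillon, R. E. Bruck, and S. Reich, On the asymptotic
behavior of nonexpansive mappings and semigroups in Banach spaces,
\emph{Houston J. Math.} 4 (1978), 1--9.
\bibitem{BDP} S. Bartz, M. N. Dao, and H. M. Phan, Conical averagedness and
convergence analysis of fixed point algorithms, \emph{J. Global Optim.} 82
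(2022), 351--373.
\bibitem{BC} H. H. Bauschke and P. L. Combettes, \emph{Convex Analysis and
Monotone Operator Theory in Hilbert Spaces}, 2nd ed., Springer, 2017.
\bibitem{BL} H. Br\'ezis and P.-L. Lions, Produits infinis de
r\'esolvantes, \emph{Israel J. Math.} 29 (1978), 329--345.
\bibitem{BIS} R. S. Burachik, A. N. Iusem, and B. F. Svaiter, Enlargement
of monotone operators with applications to variational inequalities,
\emph{Set-Valued Anal.} 5 (1997), 159--180.
\bibitem{BSS} R. S. Burachik, C. A. Sagastiz\'abal, and B. F. Svaiter,
$\varepsilon$-enlargements of maximal monotone operators: theory and
applications, in \emph{Reformulation: Nonsmooth, Piecewise Smooth,
Semismooth and Smoothing Methods}, Kluwer, 1999, 25--43.
\bibitem{Ceg} A. Cegielski, \emph{Iterative Methods for Fixed Point
Problems in Hilbert Spaces}, Lecture Notes in Math. 2057, Springer, 2012.
\bibitem{Com01} P. L. Combettes, Quasi-Fej\'erian analysis of some
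optimization algorithms, in \emph{Inherently Parallel Algorithms in
Feasibility and Optimization and Their Applications}, Elsevier, 2001,
115--152.
\bibitem{Com24} P. L. Combettes, The geometry of monotone operator
splitting methods, \emph{Acta Numer.} 33 (2024), 487--632.
\bibitem{CY} P. L. Combettes and I. Yamada, Compositions and convex
combinations of averaged nonexpansive operators, \emph{J. Math. Anal.
Appl.} 425 (2015), 55--70; arXiv:1407.5100.
\bibitem{Gis} P. Giselsson, Nonlinear forward-backward splitting with
projection correction, \emph{SIAM J. Optim.} 31 (2021), 2199--2226.
\bibitem{GM} P. Giselsson and W. M. Moursi, On compositions of special
cases of Lipschitz continuous operators, arXiv:1912.13165.
\bibitem{HRY} X. Huang, E. K. Ryu, and W. Yin, Tight coefficients of
averaged operators via scaled relative graph, \emph{J. Math. Anal. Appl.}
490 (2020), 124211.
\bibitem{Lem} B. Lemaire, Stability of the iteration method for non
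expansive mappings, \emph{Serdica Math. J.} 22 (1996), 331--340.
\bibitem{OY} N. Ogura and I. Yamada, Non-strictly convex minimization over
the fixed point set of an asymptotically shrinking nonexpansive mapping,
\emph{Numer. Funct. Anal. Optim.} 23 (2002), 113--137.
\bibitem{San} M. Santamaria, Sharp convergence of extended
Douglas--Rachford splitting with variable relaxation, arXiv:2611.29137,
2026.
\end{thebibliography}

\end{document}
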